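\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}

\title{Hierarchical Clustering via Uncorrelated Relaxations\\ and Two-Sided Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three maximization objectives for Hierarchical Clustering (HC): Revenue, Dissimilarity, and their common generalization, Hierarchical Correlation Clustering (HCC). Vainstein et al.\ gave approximation schemes for the first two on instances of constant density, and a $0.4767$ approximation for HCC. We improve the best known ratio of all three objectives on arbitrary instances. Up to an arbitrarily small loss, we go from $0.585$ to $0.635$ for Revenue, from $0.74$ to $0.78$ for Dissimilarity, and from $0.4767$ to $0.59$ for HCC. We also determine how far the density assumption can be relaxed. HCC has an approximation scheme running in time $2^{O_\epsilon(1/\beta)}n^{O(1)}$ at density $\beta$, which is polynomial for $\beta=\Omega(1/\log n)$. Under Gap-ETH there is no polynomial scheme for any $\beta=o(1/\log n)$, even for Dissimilarity.
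\end{abstract}

\section{INTRODUCTION}

A hierarchical clustering of a set $V$ of $n$ data points is a rooted binary tree $T$ whose leaves are the points. Dasgupta \cite{Das} proposed to evaluate such a tree through the numbers $|T_{ij}|$, which count the leaves below the lowest common ancestor (LCA) of $i$ and $j$. Given similarity weights $w^s_{ij}\in[0,1]$ and dissimilarity weights $w^d_{ij}\in[0,1]$, the \emph{Hierarchical Correlation Clustering} problem of Vainstein et al.\ \cite{VCC} is to maximize
\[
hcc(T)=\sum_{i<j}w^s_{ij}\,(n-|T_{ij}|)+\sum_{i<j}w^d_{ij}\,|T_{ij}|. \tag{\texttt{HCC}}
\]
The case $w^d=0$ is the \emph{Revenue} objective of Moseley and Wang \cite{MW}. The case $w^s=0$ is the \emph{Dissimilarity} objective of Cohen-Addad et al.\ \cite{CKMM}. We write $W=\sum_{i<j}(w^s_{ij}+w^d_{ij})$ and call $\beta=W/n^2$ the \emph{density}.

Vainstein et al.\ gave efficient randomized approximation schemes for Revenue and for Dissimilarity when $\beta=\Omega(1)$ (``not all weights are small''), and for HCC when $w^s+w^d=1$. For general HCC they obtained the ratio $0.4767$. This leaves two questions.
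\begin{center}
\emph{How well can one do with no assumption on the weights?}\\
\emph{Down to which density does an approximation scheme exist?}
\end{center}

\noindent\textbf{Contributions of this paper.} On the first question we improve all three ratios. Our algorithms are randomized and run in polynomial time for every fixed $\epsilon>0$. The ratios hold in expectation.
\begin{center}
\begin{tabular}{llll}
Objective & Best previous & This paper & \\ \hline
Revenue & $0.585$ \cite{AAV} & $0.635-\epsilon$ & Theorem \ref{thm:rev}\\
Dissimilarity & $0.74$ \cite{NYA} & $0.78-\epsilon$ & Theorem \ref{thm:dis}\\
HCC & $0.4767$ \cite{VCC} & $0.59-\epsilon$ & Theorem \ref{thm:hcc}
\end{tabular}
\end{center}
On the second question we give a tight answer for Dissimilarity and for HCC.
\begin{itemize}
\item Every HCC instance can be $(1-\epsilon)$-approximated in time $2^{O_\epsilon(1/\beta)}n^{O(1)}$ (Theorem \ref{thm:scheme}). This contains the three schemes above and stays polynomial down to $\beta=\Omega(1/\log n)$.
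\item Under Gap-ETH, this range cannot be extended (Theorem \ref{thm:hard}).
\end{itemize}

\noindent\textbf{Techniques.} The Revenue algorithm of \cite{ACE,AAV} rounds a semidefinite program to a bisection and then continues at random. We keep using the vectors after the first cut. The method of Raghavendra and Tan \cite{RT} makes most pairs of vectors nearly orthogonal, so each further random hyperplane halves every cluster. The revenue of a pair then has a closed form. The rounding of the bisection loses only on positively correlated pairs, and these are the pairs on which the later hyperplanes gain.

For Dissimilarity we use a single operation at the top of the tree: we split off a set, or we peel it point by point. We choose the set from the heavy path of the optimal tree.

For HCC we build a constant-size sketch that preserves each $|T_{ij}|$ from above and below at once. The sketches of \cite{VCC} each preserve one direction. Ours modifies their comb by distributing whole subtrees, instead of single points, among its teeth.

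\medskip
\noindent\textbf{Related Work.} A random tree gives the ratios $1/3$ for Revenue and $2/3$ for Dissimilarity. Charikar et al.\ \cite{CCN} were the first to beat both. We borrow two of their ideas: peeling, and analyzing a hyperplane cut through triples of points. Revenue was then improved to $0.4246$ \cite{ACE} and to $0.585$ \cite{AAV}. For Dissimilarity, Rahgoshay and Salavatipour \cite{RS} obtained $0.716$. Naumov et al.\ \cite{NYA} obtained $0.74$ by peeling or splitting off half of the points, and Section \ref{sec:dis} extends their approach to sets of any size. Metric Dissimilarity instances have an approximation scheme \cite{AV}. Trees of random hyperplanes were studied for Euclidean data in \cite{RVV}.

Revenue is APX-hard under the Small Set Expansion hypothesis \cite{ACE}. Dissimilarity is hard to approximate beyond about $0.9967$ \cite{CGL} under the Unique Games Conjecture, a proof of which was recently announced \cite{OAI}.

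Our scheme applies the exhaustive sampling of Arora et al.\ \cite{AKK} to the new sketch. Analogous tradeoffs between density and running time are known for \textsc{Max-Cut} \cite{FLP,JKR}. Our lower bound, like the NP-hardness proof in \cite{Das}, encodes not-all-equal clauses by triangles.

\section{PRELIMINARIES}

Put $u_{ij}=|T_{ij}|/n$. A \emph{random tree} on $m$ points is a fixed binary tree with its leaves permuted uniformly. It has $\E|T_{ij}|=2(m+1)/3$, so $\OPT\ge (n-2)W/3$.

We write $o(1)$ for a quantity that can be made smaller than any given constant, uniformly over instances and pairs, by fixing the accuracy parameters and taking $n$ large. Small instances are solved by enumeration. By the bound on $\OPT$, an error of $o(1)$ in each $\E u_{ij}$ costs $o(1)$ in the ratio.

\begin{definition}
A \emph{pseudo-labeling} over a finite set $\Lambda$ consists of consistent distributions for all single labels $X_i\in\Lambda$ and all pairs $(X_i,X_j)$, such that the matrix
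\[
\Sigma_{(i,a),(j,b)}=\Cov(1[X_i=a],1[X_j=b])
\]
is positive semidefinite. Its \emph{frequencies} are $\avg_i\Pr[X_i=a]$. It is \emph{$\eta$-uncorrelated} if $\avg_{i,j}\sum_{a,b}|\Sigma_{(i,a),(j,b)}|\le\eta$.
\end{definition}

\begin{fact}[{\cite[Fact 4.3 and Theorem 4.6]{RT}}; see also \cite{BRS}]\label{fact:rt}
Fix $\Lambda$ and $\eta>0$. Suppose we are given frequencies that are multiples of $1/n$, and an objective that is a weighted average of $[0,1]$-valued payoffs on pairs of labels. In polynomial time one can find an $\eta$-uncorrelated pseudo-labeling with these frequencies whose expected objective is at least that of every labeling with these frequencies, minus $\eta$.
\end{fact}

Let $\Phi$ be the standard normal distribution function, and let $\varphi_t$ be the joint density of two standard normals with correlation $t$. For standard normals $\xi,\xi'$ with correlation $\rho$ we use Plackett's identity,
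\begin{equation}\label{eq:pl}
\Pr[\xi\le h,\ \xi'\le h']-\Phi(h)\Phi(h')=\int_0^\rho\varphi_t(h,h')\,dt .
\end{equation}
The right side has absolute value at most $|\arcsin\rho|/2\pi\le|\rho|/4$. Throughout, we put
\[
z=z(\rho)=\frac2\pi\arcsin\rho,\qquad R(\rho)=\frac{1+z}{3-z}.
\]
A random hyperplane separates two unit vectors with inner product $\rho$ with probability $(\arccos\rho)/\pi=(1-z)/2$ \cite{GW}.

\medskip
\noindent\textbf{Hyperplane trees.} Call unit vectors $(y_i)_{i\in V}$ \emph{spread} if $\avg_{i,j}|\ip{y_i}{y_j}|=o(1)$. For $A\subseteq V$, the tree $H(A)$ splits $A$ by a random hyperplane, splits the parts by an independent one, and so on. After a large constant number of rounds it is completed arbitrarily.

\begin{lemma}\label{lem:hyp}
If the vectors are spread, then for every $A$ and all distinct $i,j\in A$,
\[
\E\,\frac{|H(A)_{ij}|}{n}=\frac{|A|}{n}\bigl(1-R(\ip{y_i}{y_j})\bigr)\pm o(1).
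\]
\end{lemma}
\begin{proof}
Fix a sign pattern for the first $\ell$ rounds. Each point has this pattern with probability $2^{-\ell}$. By \eqref{eq:pl}, these events for points $k,k'$ have covariance at most $\ell|\ip{y_k}{y_{k'}}|/4$. There are constantly many patterns. So by Chebyshev's inequality, with probability $1-o(1)$, every part after every round $\ell$ has $2^{-\ell}|A|\pm o(1)n$ points.

The pair is first separated in round $\ell+1$ with probability $(\frac{1+z}2)^\ell\frac{1-z}2$. Finally,
\[
\sum_{\ell\ge0}\Bigl(\frac{1+z}4\Bigr)^\ell\frac{1-z}2=\frac{2(1-z)}{3-z}=1-R,
\]
and the rounds after the last contribute $o(1)$.
\end{proof}

\noindent\textbf{Threshold rounding.} The following procedure is from \cite{RT}. Take a pseudo-labeling over $\{0,1\}$ from Fact \ref{fact:rt}, in which $1$ has frequency $\sigma$. Flip each label independently with a small probability $\delta\gg\eta$. This changes the objective and the frequencies by $o(1)$. It also ensures that every variance is at least $\delta/2$ and that distinct points have correlation strictly between $-1$ and $1$.

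The correlation matrix of the $X_i$ is now the Gram matrix of spread unit vectors $y_i$. Draw a standard Gaussian vector $g$ and put
\[
S'=\{i:\ \Phi(\ip{g}{y_i})\le\Pr[X_i=1]\}.
\]
Then $\Pr[i\in S']=\Pr[X_i=1]$. By \eqref{eq:pl} and Chebyshev's inequality, $|S'|/n=\sigma\pm o(1)$ with probability $1-o(1)$.

For a pair $i\ne j$, let $\rho=\ip{y_i}{y_j}$, let $U=\Pr[X_i=X_j]$, and let $U'$ be the probability that $S'$ does not separate the pair.

\begin{lemma}\label{lem:85}
$U'\ge0.85\,U$ and $1-U'\ge0.85\,(1-U)$.
\end{lemma}

Raghavendra and Tan obtained this constant with computer assistance. Appendix \ref{app:round} proves it by hand.

\section{THE REVENUE CASE}

\begin{theorem}\label{thm:rev}
For every $\epsilon>0$, Revenue has a polynomial-time $(0.635-\epsilon)$ approximation.
\end{theorem}

We may assume that $n$ is even. Otherwise we add an isolated point and delete it from the output, which costs at most $W$.

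\begin{fact}[Alon, Azar and Vainstein \cite{AAV}]\label{fact:aav}
Some bisection of $V$ leaves weight at least $\OPT/n$ uncut.
\end{fact}

\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Apply Fact \ref{fact:rt} with frequencies $(\frac12,\frac12)$ to maximize the uncut weight. Obtain the vectors $y_i$ and the set $S'$ by threshold rounding.
\item With probability $0.925$, join $H(S')$ and $H(V\setminus S')$ under a root. Otherwise return $H(V)$. The hyperplane trees use the same vectors $y_i$ and fresh hyperplanes.
\end{enumerate}

The next lemma says that the later hyperplanes recover much of what the first cut loses. Its proof is in Appendix \ref{app:round}.

\begin{lemma}\label{lem:rev}
For every pair, $\ 0.925\,U'\,\dfrac{1+R(\rho)}2+0.075\,R(\rho)\ge0.635\,U$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
In the first branch, the pair survives the first cut with probability $U'$, and both sides have $(\frac12\pm o(1))n$ points with probability $1-o(1)$. Conditioned on such a cut, Lemma \ref{lem:hyp} gives $\E[1-u_{ij}]=(1+R(\rho))/2\pm o(1)$. In the second branch it gives $R(\rho)\pm o(1)$.

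Hence $\E[1-u_{ij}]\ge0.635\,U_{ij}-o(1)$ by Lemma \ref{lem:rev}. By Facts \ref{fact:rt} and \ref{fact:aav}, $\sum w^s_{ij}U_{ij}\ge\OPT/n-o(1)W$.
\end{proof}

\section{THE DISSIMILARITY CASE}\label{sec:dis}

\begin{theorem}\label{thm:dis}
For every $\epsilon>0$, Dissimilarity has a polynomial-time $(0.78-\epsilon)$ approximation.
\end{theorem}

The \emph{mass} of a set is its size divided by $n$. For a set $S$ of mass $\sigma$ we consider two trees.
\begin{itemize}
\item $\mathrm{Peel}(S)$ separates the points of $S$ one at a time, in random order, and puts a random tree on the rest.
\item $\mathrm{Split}(S)$ separates $S$ at the root and puts random trees on both sides.
\end{itemize}
Up to $o(1)$, a pair with two, one or no points in $S$ has $\E u_{ij}$ equal to $1-\frac\sigma3$, $1-\frac\sigma2$, $\frac23(1-\sigma)$ under Peel, and to $\frac23\sigma$, $1$, $\frac23(1-\sigma)$ under Split. The middle value exceeds the average of the other two by $\frac16$ and $\frac23$ respectively.

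We discount this excess by $15\%$ and subtract $\frac23$ from all values. With $v=\frac{37}{120}$, this gives the following \emph{gains}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
 & two points in $S$ & one point & no point\\ \hline
Peel & $\frac13(1-\sigma)$ & $v-\frac\sigma2$ & $-\frac23\sigma$\\
Split & $-\frac23(1-\sigma)$ & $\frac7{30}$ & $-\frac23\sigma$
\end{tabular}
\end{center}
Let $\Gamma$ be the largest weighted average gain of the pairs, over all sets $S$ and both operations.

\medskip
\noindent\textbf{Algorithm 2.} For each size $\sigma n$ and each operation, apply Fact \ref{fact:rt} to maximize the average gain, round by thresholds, and perform the operation on $S'$. Return the best tree.

\begin{lemma}\label{lem:disalg}
Algorithm 2 has expected value at least $(\frac23+\Gamma-o(1))nW$.
\end{lemma}
\begin{proof}
For fixed $\sigma$, the value of a pair is an affine function of $\Pr[i\in S']+\Pr[j\in S']$, plus the excess times the probability of separation. Threshold rounding preserves the first part. By Lemma \ref{lem:85} it keeps $85\%$ of the second.
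\end{proof}

\begin{lemma}\label{lem:disstruct}
Let $T$ be any tree, and put $r_{ij}=1-u_{ij}$. There is a distribution over sets and operations under which every pair satisfies
\[
\E[\mathrm{gain}]+0.78\,r_{ij}\ge0.1134-o(1).
\]
\end{lemma}
\begin{proof}
Walk down from the root of $T$, always entering the larger child. Let $L_1,L_2,\dots$ be the children not entered and $l_1,l_2,\dots$ their masses. Put
\[
x_k=l_1+\dots+l_k,\qquad s_k=\frac{l_k}{1-x_{k-1}}\le\frac12 .
\]
A pair that avoids $L_1\cup\dots\cup L_k$ has $r_{ij}\ge x_k$. Let $t$ be the first index with $x_t\ge0.3$.

\smallskip
\emph{Case 1: $s_k<\frac14$ for all $k\le t$.} Then $x=x_t$ lies in $[0.3,0.475]$. Put $\lambda=0.78/(v+x/6)$, so that $\lambda x<1$. For each $k\le t$, peel $L_1\cup\dots\cup L_k$ with probability $\lambda l_k$. With the remaining probability take $S=\emptyset$, which has gain $0$.

A pair that meets the $k$-th set gains at least $v-x_k/2$. A pair that avoids it gains $v-x_k/2-(v+x_k/6)$. The $l_k$ for which the second event occurs sum to at most $r_{ij}$. Therefore
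\[
\E[\mathrm{gain}]+0.78\,r_{ij}\ \ge\ \lambda\sum_{k\le t} l_k\Bigl(v-\frac{x_k}2\Bigr)
=\lambda\Bigl(vx-\frac{x^2}4-\frac14\sum_{k\le t} l_k^2\Bigr).
\]
Each $l_k$ is at most $\frac14$, so $\sum l_k^2\le\frac1{16}+(x-\frac14)^2$. It remains to check that
\[
0.78\Bigl(\frac{13}{30}x-\frac{x^2}2-\frac1{32}\Bigr)\ge0.1134\Bigl(v+\frac x6\Bigr).
\]
By concavity the endpoints suffice. At $x=0.3$ the two sides are $0.0419\ldots$ and $0.0406\ldots$. At $x=0.475$ they are $0.0481\ldots$ and $0.0439\ldots$.

\smallskip
\emph{Case 2: $s=s_k\ge\frac14$ for some $k\le t$.} Put $x=x_{k-1}<0.3$, $P=L_1\cup\dots\cup L_{k-1}$ and $L=L_k$. Let $M$ be the set of remaining points. With probability $\omega=0.488-x$, split off the set that contains $L$ and each point of $P$ independently with probability $s$. Its mass is concentrated around $s$. Otherwise peel $P$.

Under the split, pairs of types $PM$, $PL$ and $PP$ have expected gains
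\[
s\bigl(\tfrac23s-\tfrac{13}{30}\bigr),\qquad (1-s)\bigl(\tfrac7{30}-\tfrac23s\bigr),\qquad -\tfrac15s(1-s),
\]
up to $o(1)$. All three are at least $-0.0705$.

Pairs of type $LM$ have $r_{ij}=x$. Pairs of type $MM$ gain $-\frac23s$ under the split and have $r_{ij}\ge x+(1-x)s$. The same holds for type $LL$ with $1-s$ in place of $s$. Since $0.78(1-x)>\frac23\omega$, for these last two types we may replace $s$, respectively $1-s$, by $\frac14$.

Up to $o(1)$, the quantity $\E[\mathrm{gain}]+0.78\,r_{ij}$ is therefore at least
\begin{align*}
\text{meeting }P:&\quad -0.0705\,\omega+(1-\omega)(v-\tfrac x2)\ \ge\ 0.1234+0.122x-\tfrac12x^2,\\
LM:&\quad \tfrac7{30}\omega-\tfrac23x(1-\omega)+0.78x\ \ge\ 0.1138+0.205x-\tfrac23x^2,\\
LL,\ MM:&\quad -\tfrac16\omega-\tfrac23x(1-\omega)+0.78\bigl(\tfrac14+\tfrac34x\bigr)\ \ge\ 0.1136+0.41x-\tfrac23x^2 .
\end{align*}
Each bound is concave and exceeds $0.1134$ at $x=0$ and at $x=0.3$.
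\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dis}]
Apply Lemma \ref{lem:disstruct} to an optimal tree and average over the pairs. The weighted average of $r_{ij}$ is $r=1-\OPT/(nW)$. Hence
\[
\tfrac23+\Gamma\ge\tfrac23+0.1134-0.78r-o(1)\ge0.78(1-r)-o(1).
\]
Lemma \ref{lem:disalg} completes the proof.
\end{proof}

\section{HIERARCHICAL CORRELATION CLUSTERING}

We first reduce HCC to a labeling problem with constantly many labels. We then use the reduction for the worst case and for the approximation scheme.

\subsection{A Reduction to Two-Sided Sketches}

\begin{definition}
A \emph{sketch} is a binary tree whose leaves, called \emph{labels}, have masses $\alpha_a>0$ summing to $1$. Its \emph{kernel} is given by $K(a,a)=1$ and, for $a\ne b$, by $K(a,b)=1-(\text{the mass below the LCA of $a$ and $b$})$.
\end{definition}

\begin{lemma}\label{lem:sketch}
Let $0<\epsilon<1$, and let $T$ be a tree on $n\ge1/\epsilon$ points. There is a random sketch with $O(1/\epsilon^2)$ labels, each of mass at most $2\epsilon$, and a labeling $X$ whose frequencies are the masses, such that for all $i\ne j$,
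\[
\E\,\bigl|1-u_{ij}-K(X_i,X_j)\bigr|\le3\epsilon .
\]
\end{lemma}
\begin{proof}
Call a node \emph{big} if it has more than $\epsilon n$ points below it. Fewer than $2/\epsilon$ big nodes have zero or two big children. The other big nodes form fewer than $2/\epsilon$ paths, and each of these nodes carries one small subtree.

Cut each path greedily into \emph{blocks} that carry at most $2\epsilon n$ points, with all blocks but the last carrying at least $\epsilon n$. There are at most $3/\epsilon$ blocks. In each block, put every small subtree into one of $\lceil1/\epsilon\rceil$ bags, uniformly and independently. Replace the block by a path carrying the nonempty bags. If a big node has two small children, each of them becomes a bag. The bags are the labels.

If $i,j$ lie in one small subtree, then $u_{ij}\le\epsilon$ and $K=1$. Otherwise they share a bag with probability at most $\epsilon$. Suppose they do not. If their LCA is in no block, then the set of points below it is unchanged. If it is in a block, then it stays in that block, and its mass changes by at most $2\epsilon$.
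\end{proof}

By averaging, some sketch as in the lemma and some labeling $X^*$ satisfy
\begin{equation}\label{eq:val}
\sum_{i<j}\Bigl(w^s_{ij}K(X^*_i,X^*_j)+w^d_{ij}\bigl(1-K(X^*_i,X^*_j)\bigr)\Bigr)\ge\frac{\OPT}n-3\epsilon W .
\end{equation}
Conversely, let $X$ be any labeling whose frequencies are within $O(\epsilon)$ of the masses in $\ell_1$. Hang an arbitrary tree on the points of each label. The resulting \emph{tree of $X$} has $1-u_{ij}=K(X_i,X_j)\pm O(\epsilon)$ for all pairs.

We need two properties of the kernel.
\begin{itemize}
\item[(K1)] $K$ is positive semidefinite. Indeed, $K=\mathrm{diag}(\alpha)+\sum_C\alpha(\text{sibling of }C)\,1_C1_C^{\top}$, where $C$ ranges over the non-root nodes.
\item[(K2)] For each label $a$, the labels $b$ with $1-K(a,b)\le t$ have total mass at most $\max(t,2\epsilon)$.
\end{itemize}

\subsection{Worst Case Guarantees}

\begin{theorem}\label{thm:hcc}
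For every $\epsilon>0$, HCC has a polynomial-time $(0.59-\epsilon)$ approximation.
\end{theorem}

There are polynomially many sketches as in Lemma \ref{lem:sketch}. Apply Fact \ref{fact:rt} to each of them, with the objective in \eqref{eq:val}, and keep the best pseudo-labeling. Define
\[
r_{ij}=\E\,K(X_i,X_j),\qquad \iota_{ij}=\sum_{a,b}\Pr[X_i=a]\Pr[X_j=b]\,K(a,b).
\]
Both lie in $[0,1]$. By (K1), the matrices $(\iota_{ij})$ and $(r_{ij}-\iota_{ij})$ are positive semidefinite. Write $\iota_{ij}=\ip{m_i}{m_j}$ and $r_{ij}-\iota_{ij}=\ip{e_i}{e_j}$. Then $v_i=(m_i,e_i)$ is a unit vector, and $\avg_{i,j}|\ip{e_i}{e_j}|\le\eta$. Put
\[
N_i=\sqrt{1-|m_i|^2/2}=\sqrt{(1+|e_i|^2)/2}\ \ge\ |e_i| .
\]
Extend $e_i/N_i$ to a unit vector $y_i$ using a coordinate private to $i$. Since $N_i^2\ge\frac12$, the $y_i$ are spread.

\medskip
\noindent\textbf{Algorithm 3.} With probability $0.2$, draw the labels independently from their marginals and return the tree of this labeling. Otherwise, split $V$ by a random hyperplane applied to the vectors $v_i$, and build hyperplane trees on both sides using the vectors $y_i$.
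\medskip

Fix a pair $i\ne j$. Write $r=r_{ij}$, $\iota=\iota_{ij}$, $\theta=\arccos r$, $\rho=(r-\iota)/(N_iN_j)$ and $R=R(\rho)$. Let $\tau$ be the probability that the first hyperplane leaves $i$, $j$ and a uniformly random point on one side. By Lemma \ref{lem:hyp}, and by concentration of the frequencies in the first branch,
\begin{equation}\label{eq:u}
\E u_{ij}=0.2(1-\iota)+0.8\Bigl(\frac\theta\pi+\tau(1-R)\Bigr)\pm o(1).
\end{equation}

\begin{lemma}\label{lem:tau}
$\frac12-\frac\theta{2\pi}\le\tau\le\tau_0+o(1)$, where $\tau_0=1-\frac1\pi-\frac\theta{2\pi}$.
\end{lemma}
\begin{proof}
Let $\theta_{ik}=\arccos r_{ik}$. A cut that splits three points separates exactly two of their pairs, so
\[
\tau=1-\frac{\theta+\avg_k(\theta_{ik}+\theta_{jk})}{2\pi}.
\]
The lower bound follows from $\theta_{ik}\le\pi/2$. For the upper bound, choosing suitable signs gives
\[
\avg_k|r_{ik}-\iota_{ik}|=\ip{e_i}{\avg_k\pm e_k}\le\bigl|\avg_k\pm e_k\bigr|\le\sqrt\eta .
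\]
The function $\arccos$ is uniformly continuous and concave on $[0,1]$. Together with (K2), this gives
\[
\avg_k\theta_{ik}\ge\sum_a\Pr[X_i=a]\sum_b\alpha_b\arccos K(a,b)-o(1)\ge\int_0^1\arccos(1-t)\,dt-o(1)=1-o(1).
\]
The same holds for $j$.
\end{proof}

\begin{lemma}\label{lem:R}
We have $\iota\le(1+r)/2$. If $\iota\le r$, then $R\ge\frac13+0.24\,\frac{r-\iota}{1-r/2}$. If $\iota\ge r$, then $\frac13\ge R\ge\frac13-0.566(\iota-r)$.
\end{lemma}

We prove this in Appendix \ref{app:hcc}.

\begin{proof}[Proof of Theorem \ref{thm:hcc}]
By \eqref{eq:val} and Fact \ref{fact:rt}, it suffices to show that $\E u_{ij}\ge0.59(1-r)$ and $\E[1-u_{ij}]\ge0.59r$, up to $o(1)$ terms. We omit these terms.

\smallskip
\emph{Dissimilarity weights.} By concavity, $\theta/\pi\ge(1-r)/2$. If $\iota\le r$, then \eqref{eq:u} is at least $0.2(1-r)+0.4(1-r)$.

If $\iota>r$, then Lemmas \ref{lem:tau} and \ref{lem:R} give
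\[
\frac\theta\pi+\tau(1-R)\ge\frac13+\frac{2\theta}{3\pi}\ge\frac23(1-r),\qquad 1-\iota\ge\frac{1-r}2 .
\]
Again \eqref{eq:u} is at least $0.6(1-r)$.

\smallskip
\emph{Similarity weights.} By \eqref{eq:u} and Lemma \ref{lem:tau}, $\E[1-u_{ij}]$ is at least
\[
G=0.2\,\iota+0.8\Bigl(\frac1\pi-\frac\theta{2\pi}+\tau_0R\Bigr).
\]
Suppose first that $\iota\ge r$. We use Lemma \ref{lem:R}, $\tau_0\le0.682$ and $\iota-r\le(1-r)/2$ to get
\[
G-0.59r\ge0.4364-0.1698\,\theta-0.39r-0.055(1-r)=0.3814-(0.1698\,\theta+0.335\cos\theta).
\]
The bracket is concave on $[0,\pi/2]$. Its maximum is at $\sin\theta=0.1698/0.335$ and equals $0.3790\ldots$. So $G\ge0.59r$.

For $\iota\le r$, the lower bound on $G$ from Lemma \ref{lem:R} is affine in $\iota$. The endpoint $\iota=r$ was just treated, so let $\iota=0$. Put $t=r-\frac34$. Taking tangents at $t=0$ to a concave and a convex function gives
\[
\frac\theta{2\pi}\le0.1151-0.2406\,t,\qquad \frac13+\frac{0.24\,r}{1-r/2}\ge0.6213+0.6144\,t>0 .
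\]
Hence, for $-\frac34\le t\le\frac14$, the lower bound on $G$ is at least
\[
0.8\bigl[0.2032+0.2406\,t+(0.5665+0.2406\,t)(0.6213+0.6144\,t)\bigr]\ge0.4435+0.59\,t>0.59r.\qedhere
\]
\end{proof}

\subsection{An Approximation Scheme down to Density $1/\log n$}

\begin{theorem}\label{thm:scheme}
For every $\epsilon>0$, a $(1-\epsilon)$ approximation for HCC can be found with high probability in time $2^{O_\epsilon(1/\beta)}n^{O(1)}$. The exponent of $n$ is an absolute constant.
\end{theorem}
\begin{proof}
Take the sketch and the labeling $X^*$ from \eqref{eq:val}, with $k=O(1/\epsilon^2)$ labels. Guess the shape of the sketch, and guess each mass to within $\epsilon/k$. The number of guesses depends only on $\epsilon$. The guessed kernel, which we also call $K$, can be taken in $[0,1]$ and within $\epsilon$ of the true one.

Put $M_{ij}=w^s_{ij}-w^d_{ij}$ and $M_{ii}=0$, so that $\sum_{i,j}M_{ij}^2\le2W$. For distributions $x_i$ over the labels, define
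\[
F^x_i(a)=\sum_{j,b}M_{ij}K(a,b)\,x_j(b),\qquad Q(x)=\frac12\sum_{i,a}x_i(a)F_i^x(a).
\]
The left side of \eqref{eq:val} equals $Q(X^*)+\sum_{i<j}w^d_{ij}$, up to $\epsilon W$.

Sample $t=\lceil8k^2/(\epsilon^2\beta)\rceil$ points uniformly and independently, and guess their labels under $X^*$. Put
\[
\hat F_i(a)=\frac nt\sum_{j\text{ sampled}}M_{ij}K(a,X_j^*).
\]
This is an unbiased estimate of $F_i^{X^*}(a)$, with variance at most $\frac nt\sum_jM_{ij}^2$. By Cauchy--Schwarz,
\[
\E\sum_{i,a}\bigl|\hat F_i(a)-F_i^{X^*}(a)\bigr|\le kn\sqrt{2W/t}\le\frac{\epsilon W}2 .
\]
Now solve the linear program that maximizes $\frac12\sum_{i,a}x_i(a)\hat F_i(a)$ subject to two constraints:
\begin{itemize}
\item $\sum_{i,a}|\hat F_i(a)-F^x_i(a)|\le\epsilon W$;
\item each $\avg_ix_i(a)$ is within $\epsilon/k$ of the guessed mass of $a$.
\end{itemize}
With probability at least $\frac12$, the labeling $X^*$ is feasible. On feasible points the objective is within $\epsilon W/2$ of $Q$. So the optimum $x$ then has $Q(x)\ge Q(X^*)-\epsilon W$.

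Draw the labels independently from $x$. This preserves $Q$ in expectation, and the frequencies concentrate. The tree of this labeling thus has expected value at least $\OPT-O(\epsilon)nW=(1-O(\epsilon))\OPT$.

There are $k^t=2^{O_\epsilon(1/\beta)}$ guesses for the sample. We return the best tree over all guesses and over independent repetitions. Markov's inequality, applied to the deficit from $\OPT$, and a rescaling of $\epsilon$ finish the proof.
\end{proof}

\section{HARDNESS RESULTS BELOW DENSITY $1/\log n$}

Gap-ETH \cite{Din,MR} asserts that for some $c,\delta>0$, no randomized algorithm running in time $O(2^{cm})$ distinguishes satisfiable 3-CNF formulas with $m$ clauses from formulas in which every assignment violates at least $\delta m$ clauses.

The textbook reduction to not-all-equal 3-SAT and the expander replacement of \cite{PY} both have linear size and preserve a constant gap. So the same statement holds, with other constants, for not-all-equal 3-SAT in which each variable occurs $O(1)$ times. Here a clause may repeat a literal.

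\begin{theorem}\label{thm:hard}
Assume Gap-ETH. There is $\epsilon_0>0$ such that for every function $\beta(n)$ with $\beta(n)\log n\to0$, no polynomial-time algorithm gives a $(1-\epsilon_0)$ approximation for Dissimilarity on all instances of density at least $\beta(n)$.
\end{theorem}
\begin{proof}
Given a not-all-equal formula, create a vertex for each variable and for each occurrence of a literal. Give each vertex a mate, joined to it by a \emph{heavy} edge of weight $1$. The mate of a variable represents its negation. There are $N=\Theta(m)$ vertices.

Add \emph{light} edges of a small constant weight $\eta$. These form a triangle on the three occurrences of each clause, and they join each occurrence to the negation of its literal. Finally, replace each vertex by $b$ copies and each edge by a complete bipartite graph. Then $n=Nb$ and $W=\Theta(mb^2)$, so the density is $\Theta(1/m)$. Define the \emph{loss} of a tree as $b^{-2}\sum w^d_{ij}(1-u_{ij})$.

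\smallskip
\emph{Satisfiable formulas.} Split by truth value, with mates on opposite sides. This is a bisection, and it cuts everything except one edge of each triangle. The triangles are disjoint, so the second level can cut all remaining edges. The loss is $\eta m/2$.

\smallskip
\emph{Formulas far from satisfiable.} Take any tree, and let $\ell$ be the average of $1-u_{ij}$ over the heavy pairs. Follow larger children from the root to the first node $M$ of mass $\mu\le\frac23$. Let $L$ be its sibling. Let $P$ be the set of remaining points, which has mass $x<\frac13$.

The heavy pairs form a regular graph. So a fraction at least $1-2x$ of them avoid $P$, and a fraction at least $2\mu-1$ lie inside $M$. This gives $x\le3\ell$ and $2\mu-1\le3\ell$. Call a pair \emph{inner} if it lies inside $L$ or inside $M$. Every inner pair has
\[
1-u_{ij}\ge1-\mu\ge\max\bigl(\tfrac13,\tfrac12-\tfrac32\ell\bigr).
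\]

Choose a random copy of each vertex, and set a variable to true if its copy is in $L$. Call a clause \emph{clean} if its occurrences, its variables and their negations avoid $P$, and the heavy edges of its variables are not inner. In expectation, $xN$ vertices fall in $P$ and at most $3\ell N/2$ heavy edges are inner. So $O(\ell m)$ clauses are not clean.

Every clean clause has an inner triangle edge. A clean violated clause has a second inner light edge. Indeed, if none of its three other light edges is inner, then each occurrence lies on the side given by its truth value, and the whole triangle is inner.

The expected number of inner light edges is thus at least $(1+\delta)m-O(\ell m)$, and the loss is at least
\[
\frac{\ell N}2+\eta\Bigl(\frac{(1+\delta)m}2-O(\ell m)\Bigr).
\]
For small enough $\eta$, this is at least $(1+\delta)\eta m/2$.

\smallskip
The optima in the two cases differ by $\Omega(nW)$, which defines $\epsilon_0$. For any constant $\gamma>0$, take $b=2^{\lceil\gamma m\rceil}$. For large $m$, the density $\Theta(1/m)$ exceeds $\beta(n)$. A polynomial-time algorithm would then distinguish the two cases in time $2^{O(\gamma m)}$. For small $\gamma$ this contradicts Gap-ETH.
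\end{proof}

\section{CONCLUSION}

Under Gap-ETH, approximation schemes for Dissimilarity and HCC exist down to density $1/\log n$ and no further. Our scheme also covers Revenue, but our lower bound does not.

On arbitrary instances we improved all three ratios. We did not determine the optimal ones, and we do not expect our constants to be optimal. Matching hardness appears to require progress on constraint satisfaction with cardinality constraints. There, we do not know how to turn the dictatorship tests of \cite{RT} into tight reductions.

\appendix

\section{DEFERRED PROOFS FOR THRESHOLD ROUNDING}\label{app:round}

Fix a pair. Write $p=\Pr[X_i=1]=\Phi(h)$, $q=1-p$ and $a=\frac12\ln(p/q)$, and use primes for the same quantities at $j$. Put
\[
D=2\sqrt{pqp'q'},\qquad C_\pm=\cosh(a\pm a')\ge1,\qquad I=\frac2D\int_0^\rho\varphi_t(h,h')\,dt .
\]
Then $DC_+=pp'+qq'$ and $DC_-=pq'+qp'$. With \eqref{eq:pl}, this gives
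\[
D(C_++C_-)=1,\qquad U=D(C_++\rho),\qquad U'=D(C_++I).
\]

\begin{lemma}\label{lem:I}
\emph{(i)} If $\rho\ge0$, then $2\rho(C_--1)\le(1-\rho)^2$. Moreover, for $(b,c)=(0.99,0.87)$ and for $(b,c)=(0.96,0.74)$,
\[
I\ge bz-\frac c4\Bigl((C_+-1)\frac\rho{1+\rho}+(C_--1)\frac\rho{1-\rho}\Bigr).
\]
\emph{(ii)} If $\rho=-x<0$, then $C_+\le\frac{1+x^2}{2x}$ and $I\ge-(0.637x+0.363x^2)$.
\end{lemma}
\begin{proof}
The four probabilities of $(X_i,X_j)$ are $\frac D2(e^{\pm(a+a')}+\rho)$ and $\frac D2(e^{\pm(a-a')}-\rho)$. They are nonnegative, which gives the two bounds on $C_\pm$.

The number $1-4pq$ is the Gaussian measure of the square $[-|h|,|h|]^2$. Comparing the square with its inscribed and circumscribed discs yields
\begin{equation}\label{eq:disc}
e^{-h^2}\le4pq\le e^{-h^2/2}.
\end{equation}

(i) As a function of $h$, the quantity $a$ is odd. By \eqref{eq:disc}, its derivative $\Phi'(h)/(2pq)$ is at least $\sqrt{2/\pi}$. Hence
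\[
(h\pm h')^2\le\tfrac\pi2(a\pm a')^2\le\pi(C_\pm-1).
\]
Also by \eqref{eq:disc}, $2/D\ge4\exp\bigl(\frac18(h+h')^2+\frac18(h-h')^2\bigr)$. Since
\[
\varphi_t(h,h')=\frac1{2\pi\sqrt{1-t^2}}\exp\Bigl(-\frac{(h+h')^2}{4(1+t)}-\frac{(h-h')^2}{4(1-t)}\Bigr),
\]
we obtain
\[
I\ge\frac2\pi\int_0^\rho\frac{e^{-y(t)}\,dt}{\sqrt{1-t^2}},\qquad
y(t)=\frac\pi8\Bigl((C_+-1)\frac{1-t}{1+t}+(C_--1)\frac{1+t}{1-t}\Bigr).
\]
Both choices of $(b,c)$ satisfy $b\le c(1-\ln c)$, so $e^{-y}\ge b-cy$. The claim follows from
\[
\int_0^\rho\frac{1\mp t}{1\pm t}\,\frac{dt}{\sqrt{1-t^2}}\le\int_0^\rho\frac{dt}{(1\pm t)^2}=\frac\rho{1\pm\rho}.
\]

(ii) Let $f_k$ and $f'_k$ be the coefficients of the two threshold functions in the orthonormal Hermite basis. The covariance \eqref{eq:pl} equals $\sum_{k\ge1}\rho^kf_kf_k'$. We have $\sum_{k\ge1}f_k^2=pq$, and $f_1^2=e^{-h^2}/2\pi\le0.637\,pq$ by \eqref{eq:disc}. Therefore
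\[
\sum_{k\ge1}x^kf_k^2\le pq\,(0.637x+0.363x^2),
\]
and likewise for $f'$. Cauchy--Schwarz gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:85}]
If $\rho<0$, then $I\ge\rho$ and so $U'\ge U$. If $\rho\ge0$, apply Lemma \ref{lem:I}(i) with $(0.99,0.87)$ to $C_++I-0.85(C_++\rho)$. The coefficient of $C_+-1$ is at least $0.15-0.87/8>0$. So the expression is at least
\[
0.15+0.99z-\tfrac{0.87}8(1-\rho)-0.85\rho=0.04125+0.99z-0.74125\rho .
\]
This is convex in $\rho$. Its minimum is at $\sqrt{1-\rho^2}=1.98/(0.74125\pi)$, where $\rho=0.52636\ldots$ and $z=0.35289\ldots$. The value there exceeds $0.0004$.

For the second inequality, apply the first with $X_j$ replaced by $1-X_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rev}]
After multiplication by $(3-z)/D$, the claim becomes $F\ge0$, where
\[
F=(0.02+0.71z)\,C_++0.075(1+z)\,C_-+1.85\,I-0.635(3-z)\rho .
\]
This is clear for $\rho=0$.

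\smallskip
\emph{Case 1: $\rho>0$.} Apply Lemma \ref{lem:I}(i) with $(0.96,0.74)$. The coefficient of $C_+-1$ is at least $0.02+0.71z-0.34225\rho$. This is positive since $z\ge0.636\rho$, so we may take $C_+=1$.

The resulting bound is affine in $C_--1$, which lies between $0$ and $(1-\rho)^2/2\rho$. At the two ends it equals
\begin{align*}
F_0&=0.095-1.905\rho+(2.561+0.635\rho)z,\\
F_1&=F_0+0.0375(1+z)\frac{(1-\rho)^2}\rho-0.171125(1-\rho).
\end{align*}
Using $z\ge\frac2\pi(\rho+\rho^3/6)$, we get
\begin{align*}
F_0&\ge0.095-0.275\rho+0.404\rho^2+0.271\rho^3,\\
F_1&\ge f(\rho):=\frac{0.0375}\rho-0.128-0.115\rho+0.427\rho^2+0.271\rho^3 .
\end{align*}
The first bound is positive, because its quadratic part has negative discriminant. The function $f$ is convex, with $f(0.357)>0.002$ and $|f'(0.357)|<0.001$. So $f>0$ on $(0,1]$.

\smallskip
\emph{Case 2: $\rho=-x<0$.} Put $\zeta=-z$. By Lemma \ref{lem:I}(ii) and $C_-\ge1$,
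\[
F\ge(0.02-0.71\zeta)\,C_++0.075(1-\zeta)-1.85(0.637x+0.363x^2)+0.635(3+\zeta)x .
\]
If $0.02-0.71\zeta\ge0$, this is at least $(1.905-1.85)x>0$.

Otherwise we may substitute $C_+=(1+x^2)/2x$. The result is decreasing in $\zeta$. The Taylor coefficients of $\arcsin$ are nonnegative, so $\zeta\le0.637x+0.363x^3$. Substituting this as well gives
\[
xF\ge(1-x)\bigl(0.01-0.141135x+0.54764x^2-0.074415x^3-0.10164x^4\bigr).
\]
For $x\le0.3$, the last factor is at least $0.01-0.1412x+0.516x^2$, which has negative discriminant. For $x\ge0.3$, it is at least $0.01-0.1412x+0.371x^2$, which is positive at $0.3$ and increasing from there.
\end{proof}

\section{DEFERRED PROOF FOR HCC}\label{app:hcc}

\begin{proof}[Proof of Lemma \ref{lem:R}]
Since $v_i$ and $v_j$ are unit vectors,
\[
\iota-r\le|e_i||e_j|\le1-|m_i||m_j|\le1-\iota .
\]
This is the first claim. For the others, note that $R-\frac13=\frac{4z}{9-3z}$.

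Let $\iota\le r$. Then $N_iN_j\le1-|m_i||m_j|/2\le1-\iota/2$, so $\rho\ge\frac{r-\iota}{1-\iota/2}$. Equivalently,
\[
\frac\rho{1-\rho/2}\ge\frac{r-\iota}{1-r/2}.
\]
It remains to show that $\frac{4z}{9-3z}\ge\frac{0.24\rho}{1-\rho/2}$. This rearranges to $(1-0.32\rho)\arcsin\rho\ge0.27\pi\rho$. By the Cusa--Huygens inequality $\arcsin\rho\ge3\rho/(2+\sqrt{1-\rho^2})$, it suffices that
\[
0.96\rho+0.27\pi\sqrt{1-\rho^2}\le3-0.54\pi .
\]
By Cauchy--Schwarz the left side is below $1.29$, and the right side exceeds $1.30$.

Now let $d=\iota-r\ge0$ and $x=-\rho\ge0$, so that $R\le\frac13$. We have $N_iN_j\ge(1+|e_i||e_j|)/2\ge(1+d)/2$. Thus $x\le2d/(1+d)$, and
\[
\arcsin x\le x+0.571x^3\le\frac x{1-x/2}\le2d .
\]
Hence $R\ge\frac13-\frac49|z|\ge\frac13-\frac{16}{9\pi}d\ge\frac13-0.566\,d$.
\end{proof}

\end{document}
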